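\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\eps}{\varepsilon}

\title{An inverse correspondence principle for all countable groups and van der Corput sets along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inverse of Furstenberg's correspondence principle in every countably infinite group. F{\o}lner averages are replaced by the distributions of an arbitrary generating random walk, and measure preserving systems by stationary systems. There is no moment, entropy, symmetry or ergodicity assumption, and no Ces\`aro averaging in time. In fact we determine all the limiting statistics that a sequence can have, jointly for all starting points of the walk. As an application we characterize van der Corput sets along an aperiodic walk. In contrast with the case of F{\o}lner sequences, this notion is independent of the walk if and only if the group has no ICC quotient.
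\end{abstract}

\section{Introduction}

The purpose of this article is to remove amenability from the inverse Furstenberg correspondence principle, and to see what then becomes of van der Corput sets. Throughout, $G$ is a countably infinite group with identity $e$.

The starting point is the following theorem of Rodr\'iguez Mart\'in \cite{RM} and, independently, of Farhangi and Tucker-Drob \cite{FT}. The case of the intervals $\{1,\dots,N\}$ is due to Fish and Skinner \cite{FS}.

\begin{theorem}[\cite{RM,FT}]\label{amenable}
Let $G$ be amenable, and let $d_F$ denote density along a F{\o}lner sequence $F$. Given a measure preserving system $(X,\mathcal B,\nu,(T_g)_{g\in G})$ and $B\in\mathcal B$, some $A\subseteq G$ satisfies
\[
d_F(h_1A\cap\dots\cap h_kA)=\nu(T_{h_1}B\cap\dots\cap T_{h_k}B)
\]
for all $k\in\mathbb N$ and $h_1,\dots,h_k\in G$.
\end{theorem}

In a general group one measures the size of a set by means of a random walk.

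\begin{definition}
Let $m$ be a probability measure on $G$, and write $m_n=m^{*n}$, with $m_0=\delta_e$. We call $m$ \emph{generating} if its support generates $G$ as a semigroup. We call it \emph{admissible} if in addition it is aperiodic, that is, $\gcd\{n\geq1;m_n(e)>0\}=1$. The \emph{upper $m$-density} of $A\subseteq G$ is
\[
\overline d_m(A)=\limsup_{n\to\infty}m_n(A).
\]
When the limit exists we denote it by $d_m(A)$.
\end{definition}

\begin{definition}
An \emph{$m$-stationary system} $(X,\mathcal B,\nu,(T_g)_{g\in G})$ is an action of $G$ by measurable maps on a probability space such that $\nu=\sum_{s\in G}m(s)(T_s)_*\nu$.
\end{definition}

Furstenberg and Glasner \cite{FG1,FG2} developed stationary systems as the substitute for measure preserving ones in recurrence problems for general groups. The direct correspondence, from sets to stationary systems, is a compactness argument (Proposition \ref{direct}). Our main result is its converse.

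\begin{theorem}[Inverse correspondence principle for random walks]\label{main}
Let $m$ be a generating probability measure on a countably infinite group $G$. Given an $m$-stationary system $(X,\mathcal B,\nu,(T_g)_{g\in G})$ and $B\in\mathcal B$, some $A\subseteq G$ satisfies
\[
d_m(h_1A\cap\dots\cap h_kA)=\nu(T_{h_1}B\cap\dots\cap T_{h_k}B)
\]
for all $k\in\mathbb N$ and $h_1,\dots,h_k\in G$.
\end{theorem}

In particular, every measure preserving action of every countably infinite group is modelled by a subset of the group. Theorem \ref{main} is a special case of Theorem \ref{general}, which allows values in any compact metrizable space and prescribes the statistics seen from every starting point.

\begin{remark}
If $\nu$ is ergodic and $m_n$ is replaced by $\frac1N\sum_{n<N}m_n$, the return times of almost every point will do, by the ergodic theorem for Markov operators. This argument gives nothing for non-ergodic $\nu$. It also gives nothing without Ces\`aro averaging, since convolution powers can diverge almost everywhere already for $G=\mathbb Z$ \cite{BJR}.

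The method of \cite{FT} applies to asymptotically invariant sequences of measures, which exist only in amenable groups. For general groups the closest earlier work that we know is due to Bowen, Hartman and Tamuz \cite{BHT}. They show, for $m$ of finite entropy, that the ergodic measures are dense among the stationary measures on a full shift.
\end{remark}

One motivation for Theorem \ref{amenable} was a question of Bergelson and Lesigne \cite{BL}: does the notion of van der Corput (vdC) set depend on the F{\o}lner sequence? It does not, because it is always equivalent to the following condition \cite{RM,FT}, which makes sense in any group. See \cite{FRM} for further equivalent forms.

\begin{definition}[\cite{RM}]\label{defvdC}
A set $H\subseteq G\setminus\{e\}$ is \emph{vdC in $G$} if every measure preserving system $(X,\mathcal B,\nu,(T_g)_{g\in G})$ and every $f\in L^\infty(\nu)$ satisfy
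\begin{equation}\label{eqvdC}
\int_Xf(T_hx)\overline{f(x)}\,d\nu(x)=0\text{ for all }h\in H\quad\Longrightarrow\quad\int_Xf\,d\nu=0.
\end{equation}
\end{definition}

The original definition, by equidistribution, has an evident version for random walks. Let $\mathbb T=\mathbb R/\mathbb Z$.

\begin{definition}
A sequence $(x_g)_{g\in G}$ in $\mathbb T$ is \emph{$m$-u.d.} if $\sum_gm_n(g)\delta_{x_g}$ converges weakly to Lebesgue measure. A set $H\subseteq G\setminus\{e\}$ is \emph{$m$-vdC} if a sequence $(x_g)_{g\in G}$ is $m$-u.d.\ whenever $(x_{hg}-x_g)_{g\in G}$ is $m$-u.d.\ for every $h\in H$.
\end{definition}

\begin{theorem}\label{vdCintro}
Let $m$ be admissible. A set $H\subseteq G\setminus\{e\}$ is $m$-vdC if and only if \eqref{eqvdC} holds for every $m$-stationary system and every $f\in L^\infty(\nu)$.
\end{theorem}

Thus every $m$-vdC set is vdC in $G$. We can say exactly when the converse holds. Recall that $m$ is \emph{Liouville} if every bounded function $u$ on $G$ with $u(g)=\sum_sm(s)u(gs)$ for all $g$ is constant.

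\begin{theorem}\label{dichotomy}
Let $m$ be admissible.
\begin{enumerate}
\item If $m$ is Liouville, then the $m$-vdC sets are exactly the vdC sets in $G$.
\item If $m$ is not Liouville, then there are an admissible measure $m'$ and a set $H$ which is $m'$-vdC, and hence vdC in $G$, but is not $m$-vdC.
\end{enumerate}
\end{theorem}

A group is \emph{ICC} if it is non-trivial and all its conjugacy classes other than $\{e\}$ are infinite. The analogue for random walks of the question of Bergelson and Lesigne has the following answer.

\begin{cor}\label{CD}
The family of $m$-vdC sets is the same for all admissible $m$ if and only if $G$ has no ICC quotient. For finitely generated $G$, this happens if and only if $G$ is virtually nilpotent.
\end{cor}

So the family depends on the walk even in amenable groups such as the lamplighter group.

The proofs of Theorem \ref{amenable} tile the group by F{\o}lner sets and copy a suitable pattern onto each tile. In our proof each $g\in G$ instead guesses its \emph{ancestor}: the place where the walk was $k$ steps before arriving at $g$. A good guess can be made without knowing the time, and typical neighbouring points can make the same guess. These two facts are finitary forms of the coincidence of the tail and Poisson boundaries \cite{De,KV} and of the amenability of the Poisson boundary \cite{Zi}. We prove the forms that we need directly. All points with a given ancestor then copy one random orbit attached to it, and stationarity gives the right statistics on average. The Lov\'asz local lemma selects one outcome which works at all times.

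Our results are qualitative. They give no rate of convergence and no uniformity in the starting point, and they say nothing about other averaging schemes, such as balls in a word metric.

The article is organized as follows. In Section \ref{SecApp} we state Theorem \ref{general} and deduce Theorem \ref{main} and two other consequences. In Section \ref{SecProof} we prove Theorem \ref{general}. Section \ref{SecChar} contains an expanded form of Theorem \ref{vdCintro}, and Section \ref{SecDep} the proofs of Theorem \ref{dichotomy} and Corollary \ref{CD}.

\section{Some applications of the inverse correspondence principle}\label{SecApp}

Let $D$ be a compact metrizable space. The group $G$ acts on $D^G$ by $(R_gz)_a=z_{ag}$. For $z\in D^G$, $g\in G$ and $n\geq0$ put
\[
\mu^z_{n,g}=\sum_{s\in G}m_n(s)\,\delta_{R_{sg}z}.
\]
This is the distribution of the pattern that the walk started at $g$ sees at time $n$. For all $n,i\geq0$ we have
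\begin{equation}\label{two}
\mu^z_{n+i,g}=\sum_sm_i(s)(R_s)_*\mu^z_{n,g}=\sum_sm_i(s)\,\mu^z_{n,sg}.
\end{equation}

\begin{theorem}\label{general}
Let $m$ be generating, and let $(\nu_g)_{g\in G}$ be Borel probability measures on $D^G$. The following are equivalent.
\begin{enumerate}
\item There is $z\in D^G$ such that $\mu^z_{n,g}\to\nu_g$ weakly as $n\to\infty$, for every $g\in G$.
\item For every $g\in G$, the measure $\nu_g$ is $m$-stationary and $\nu_g=\sum_sm(s)\nu_{sg}$.
\end{enumerate}
\end{theorem}

The implication $1\Rightarrow2$ follows by letting $n\to\infty$ in \eqref{two}. The converse is proved in Section \ref{SecProof}. Note that condition 2 holds when all the $\nu_g$ are equal to one stationary measure.

\begin{proof}[Proof of Theorem \ref{main}]
Take $D=\{0,1\}$ and $\Phi(x)=(1_B(T_ax))_{a\in G}$. Then $\Phi\circ T_g=R_g\circ\Phi$, so $\Phi_*\nu$ is stationary. Theorem \ref{general} gives $z=1_A$ with $\mu^z_{n,e}\to\Phi_*\nu$. Consider the clopen set of those $y\in D^G$ with $y_{h_i^{-1}}=1$ for all $i$. Its $\mu^z_{n,e}$-measure is $m_n(\bigcap_ih_iA)$, and its $\Phi_*\nu$-measure is $\nu(\bigcap_iT_{h_i}B)$.
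\end{proof}

We also record the direct principle, which is standard.

\begin{prop}\label{direct}
If $m$ is admissible and $z\in D^G$, then every weak limit point of $(\mu^z_{n,e})_n$ is $m$-stationary.
\end{prop}

\begin{proof}
By Lemma \ref{powers} below, $\mu^z_{n+1,e}-\mu^z_{n,e}\to0$ in total variation. Now use \eqref{two}.
\end{proof}

Together the two principles identify the combinatorial and dynamical versions of nice recurrence. For F{\o}lner sequences this was done in \cite{FS,RM}.

\begin{prop}
Let $m$ be admissible and $\varnothing\neq H\subseteq G$. The following are equivalent.
\begin{enumerate}
\item $\sup_{h\in H}\overline d_m(A\cap hA)\geq\overline d_m(A)^2$ for every $A\subseteq G$.
\item $\sup_{h\in H}\nu(B\cap T_hB)\geq\nu(B)^2$ for every $m$-stationary system and every $B\in\mathcal B$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{main} gives $1\Rightarrow2$. Conversely, let $z=1_A$, and pass to a subsequence along which $m_n(A)\to\overline d_m(A)$ and $\mu^z_{n,e}$ converges. The limit $\nu$ is stationary. The set $B=\{y;y_e=1\}$ satisfies $\nu(B)=\overline d_m(A)$ and $\nu(B\cap R_hB)\leq\overline d_m(A\cap hA)$ for all $h$.
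\end{proof}

The next consequence uses a non-constant family $(\nu_g)$.

\begin{prop}
Let $m$ be generating, and let $u:G\to[0,1]$ satisfy $u(g)=\sum_sm(s)u(sg)$ for all $g$. There is $A\subseteq G$ such that
\[
d_m\Big(\Big(\bigcup_{h\in F}hA\Big)g^{-1}\Big)=u(g)
\]
for all $g\in G$ and all finite $\varnothing\neq F\subseteq G$.
\end{prop}

\begin{proof}
Apply Theorem \ref{general} to $\nu_g=u(g)\delta_{\mathbf 1}+(1-u(g))\delta_{\mathbf 0}$, where $\mathbf 0,\mathbf 1\in\{0,1\}^G$ are the constant sequences.
\end{proof}

The case $u=\frac12$ is the analogue, in any group, of the example by which \cite{RM} answers a question of Bergelson and Ferr\'e Moragues.

\section{Correspondence between random walk and integral averages}\label{SecProof}

In this section we prove $2\Rightarrow1$ in Theorem \ref{general}. Until the last proof of the section, $m$ is admissible. Then for each $g\in G$ we have $m_n(g)>0$ for all large $n$. We write $\|\cdot\|$ for the $\ell^1$ norm.

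The first lemma is classical; see \cite{De} for its first assertion.

\begin{lemma}\label{powers}
As $n\to\infty$, $\|m_{n+1}-m_n\|\to0$ and $\max_gm_n(g)\to0$.
\end{lemma}

\begin{proof}
Both quantities are non-increasing in $n$. Choose $r$ and $\eta\in(0,1)$ with $m_r(e),m_{r+1}(e)\geq\eta$. Then $m_{r+1}\geq\eta b$, where $b=\frac12(\delta_e+m)$. So $m_{r+1}=\eta b+(1-\eta)c$ for a probability measure $c$ which commutes with $m$. Since
\[
\|b^{*j}*(m-\delta_e)\|\leq2^{-j}\sum_i\left|\binom j{i-1}-\binom ji\right|\longrightarrow0\qquad(j\to\infty),
\]
the binomial expansion of $(\eta b+(1-\eta)c)^{*n}$ gives $\|m_{(r+1)n}*(m-\delta_e)\|\to0$.

Now let $M_n=\max_gm_n(g)$ and let $S\subseteq G$ be finite. Choose $r$ and $\eta>0$ with $m_r\geq\eta$ on $S$. For every $g$,
\[
M_n-m_{n+r}(g)=\sum_sm_r(s)\big(M_n-m_n(s^{-1}g)\big)\geq\eta\,(|S|M_n-1).
\]
Hence $\lim_nM_n\leq1/|S|$, and $S$ is arbitrary.
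\end{proof}

Let $X_1,X_2,\dots$ be independent with distribution $m$, and put
\[
Z_n=X_n\cdots X_1,\qquad W_n=X_1\cdots X_n,\qquad Z_0=W_0=e.
\]
Both $Z_n$ and $W_n$ have distribution $m_n$. The symbols $\Pb$ and $\E$ refer to these variables. We regard a conditional distribution $\Law(\xi\mid\zeta)$ as a random element of $\ell^1(G)$. For discrete random variables, writing out the sums shows that
\begin{align}
\E\|\Law(\xi\mid\zeta)-\Law(\xi'\mid\zeta)\|&=\|\Law(\xi,\zeta)-\Law(\xi',\zeta)\|,\label{id1}\\
\E\|\Law(\xi\mid\xi',\zeta)-\Law(\xi\mid\zeta)\|&=\E\|\Law(\xi'\mid\xi,\zeta)-\Law(\xi'\mid\zeta)\|.\label{id2}
\end{align}

The following lemma is the heart of the proof. The measure $\kappa^k_g$ is the guess that $g$ makes about its ancestor. It is essential that it does not depend on $n$.

\begin{lemma}\label{ancestors}
There are probability measures $\kappa^k_g$ on $G$, for $k\in\mathbb N$ and $g\in G$, with the following properties.
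\begin{enumerate}
\item[(a)] For all $k\geq1$ and $r\geq0$, $\lim_n\E\|\Law(Z_{n-k}\mid Z_r,Z_n)-\kappa^k_{Z_n}\|=0$.
\item[(b)] For all $a\in G$, $\lim_k\limsup_n\E\|\kappa^k_{aZ_n}-\kappa^k_{Z_n}\|=0$.
\item[(c)] For all $k,n$ and $S\subseteq G$, $\E\,\kappa^k_{Z_n}(S^{-1}Z_n)=m_k(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq k$ let $p^k_n(g)=\Law(W_k\mid W_n=g)$ if $m_n(g)>0$, and $p^k_n(g)=\delta_e$ otherwise. By the Markov property,
\[
p^k_n(W_n)=\Law(W_k\mid W_n,W_{n+1},\dots).
\]
Let $\rho^k$ be the conditional distribution of $W_k$ given the tail $\sigma$-algebra of $(W_n)$. The reverse martingale theorem and Scheff\'e's lemma give
\begin{equation}\label{mart}
\E\|p^k_n(W_n)-\rho^k\|\longrightarrow0\qquad(n\to\infty).
\end{equation}
If $m_n(g)>0$, then by \eqref{mart} and Lemma \ref{powers},
\[
\E[\rho^k\mid W_n=g]=\lim_N\sum_sm_{N-n}(s)\,p^k_N(gs)=\lim_N\sum_sm_N(s)\,p^k_N(gs).
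\]
The last expression does not involve $n$. Call it $p^k(g)$, so that $p^k(W_n)=\E[\rho^k\mid W_n]$ for every $n$. Conditional expectation is a contraction, so $\E\|p^k(W_n)-p^k_n(W_n)\|\leq\E\|\rho^k-p^k_n(W_n)\|$. Therefore
\begin{equation}\label{mart2}
\E\|p^k(W_n)-\rho^k\|\longrightarrow0\qquad(n\to\infty).
\end{equation}
Define $\kappa^k_g(\ell)=p^k(g)(g\ell^{-1})$. Property (c) holds because $\E\,p^k(W_n)=\E\rho^k=m_k$.

To prove (a), let $n\geq k+r$. Reversing the order of $X_1,\dots,X_n$ turns the triple $(Z_nZ_{n-k}^{-1},Z_nZ_r^{-1},Z_n)$ into $(W_k,W_{n-r},W_n)$. So the expectation in (a) equals
\[
\E\|\Law(W_k\mid W_{n-r},W_n)-p^k(W_n)\|=\E\|p^k_{n-r}(W_{n-r})-p^k(W_n)\|.
\]
This tends to $0$ by \eqref{mart} and \eqref{mart2}.

To prove (b), choose $r\geq1$ with $m_r(a)>0$. The variable $U=Z_{n+r}Z_n^{-1}$ has distribution $m_r$ and is independent of $X_1,\dots,X_n$. Thus
\begin{equation}\label{reduce}
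m_r(a)\,\E\|\kappa^k_{aZ_n}-\kappa^k_{Z_n}\|\leq\E\|\kappa^k_{Z_{n+r}}-\kappa^k_{Z_n}\|.
\end{equation}
For $n\geq k$ put
\[
\alpha=\Law(Z_{n-k}\mid Z_n),\quad\alpha'=\Law(Z_{n-k}\mid Z_{n+r}),\quad\alpha''=\Law(Z_{n+r-k}\mid Z_{n+r}).
\]
By (a), the right side of \eqref{reduce} is $\E\|\alpha''-\alpha\|+o(1)$ as $n\to\infty$.

The laws of $(Z_{n-k},Z_{n+r})$ and $(Z_{n+r-k},Z_{n+r})$ are the images of $m_{n-k}\otimes m_{k+r}$ and $m_{n+r-k}\otimes m_k$ under $(\ell,s)\mapsto(\ell,s\ell)$. So \eqref{id1} gives
\[
\E\|\alpha'-\alpha''\|\leq\|m_{n-k}-m_{n+r-k}\|+\|m_{k+r}-m_k\|.
\]
Next, $\alpha=\Law(Z_{n-k}\mid U,Z_{n+r})$. Using \eqref{id2} and then reversing $X_1,\dots,X_{n+r}$, we get
\begin{align*}
\E\|\alpha-\alpha'\|&=\E\|\Law(U\mid Z_{n-k},Z_{n+r})-\Law(U\mid Z_{n+r})\|\\
&=\E\|p^r_{k+r}(W_{k+r})-p^r_{n+r}(W_{n+r})\|.
\end{align*}
Hence the upper limit in $n$ of the right side of \eqref{reduce} is at most
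\[
\|m_{k+r}-m_k\|+\E\|p^r_{k+r}(W_{k+r})-\rho^r\|.
\]
This tends to $0$ as $k\to\infty$, by Lemma \ref{powers} and \eqref{mart}.
\end{proof}

We need a version with finite supports.

\begin{lemma}\label{finite}
Let $E\subseteq G$ be finite, $j\in\mathbb N$ and $\eps>0$. There are integers $k\geq1$ and $N\geq k+j$, a finite set $S\ni e$, and probability measures $\lambda_g$ supported in $Sg$, such that for all $n\geq N$,
\begin{align*}
\E\|\Law(Z_{n-k}\mid Z_r,Z_n)-\lambda_{Z_n}\|&\leq\eps&&(0\leq r\leq j),\\
\E\|\lambda_{aZ_n}-\lambda_{Z_n}\|&\leq\eps&&(a\in E).
\end{align*}
\end{lemma}

\begin{proof}
Choose $k$ so that the upper limit in Lemma \ref{ancestors}(b) is less than $\eps/2$ for all $a\in E$. Choose $q$ and $\eta\in(0,1)$ with $m_q\geq\eta$ on $E$. Let $S\ni e$ be finite and symmetric with $m_k(G\setminus S)<\eta\eps/8$. Obtain $\lambda_g$ from $\kappa^k_g$ by moving the mass outside $Sg$ to the point $g$, and put $\beta(g)=\|\lambda_g-\kappa^k_g\|$.

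By Lemma \ref{ancestors}(c), $\E\beta(Z_n)<\eta\eps/4$ for all $n$. For $a\in E$ it follows that $\E\beta(aZ_n)\leq\eta^{-1}\E\beta(Z_{n+q})<\eps/4$. Both estimates now follow from Lemma \ref{ancestors} for large $n$.
\end{proof}

To make nearby points choose the same ancestor we use the well known coupling by exponential clocks; see for instance \cite{AnS}.

\begin{lemma}\label{clocks}
Let $(\tau_\ell)_{\ell\in G}$ be independent exponential variables of mean $1$. For a finitely supported probability measure $\lambda$ on $G$, let $L(\lambda)$ be the point of its support which minimizes $\tau_\ell/\lambda(\ell)$, with ties broken by a fixed order. Then $L(\lambda)$ has distribution $\lambda$, and $L(\lambda)\neq L(\lambda')$ with probability at most $\|\lambda-\lambda'\|$.
\end{lemma}

\begin{proof}
For $\ell$ in both supports, integrating first over the other clocks shows that $L(\lambda)=L(\lambda')=\ell$ with probability
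\[
\Big(\sum_{v\in G}\max\Big\{\frac{\lambda(v)}{\lambda(\ell)},\frac{\lambda'(v)}{\lambda'(\ell)}\Big\}\Big)^{-1}\geq\frac{\min\{\lambda(\ell),\lambda'(\ell)\}}{\sum_v\max\{\lambda(v),\lambda'(v)\}}.
\]
Taking $\lambda'=\lambda$ gives the first assertion. For the second, let $t=\frac12\|\lambda-\lambda'\|$. The sum of the right side over $\ell$ is $\frac{1-t}{1+t}\geq1-2t$.
\end{proof}

We use two further standard facts about independent random variables.

\begin{itemize}
\item \emph{The bounded differences inequality} \cite{Mc}. Suppose that $Y$ has mean $0$, depends on at most $N$ of the variables, and changes by at most $c$ when one of them is changed. Then $|Y|>t$ with probability at most $2\exp(-2t^2/(Nc^2))$.
\item \emph{The local lemma} \cite[Lemma 5.1.1]{AS}. Consider finitely many events, each determined by a specified set of the variables, and write $\mathcal E\sim\mathcal E'$ if two distinct events share a variable. Suppose that there are weights $\pi(\mathcal E)\in[0,1)$ such that each $\mathcal E$ has probability at most $\pi(\mathcal E)\prod_{\mathcal E'\sim\mathcal E}(1-\pi(\mathcal E'))$. Then with positive probability none of the events occurs.
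\end{itemize}

A union bound over the times $n$ cannot replace the local lemma, because in locally finite groups $\max_gm_n(g)$ can decay very slowly. Our use of the lemma, with events of all sizes, is similar to that in \cite{Ha}.

\begin{proof}[Proof of $2\Rightarrow1$ in Theorem \ref{general}, for admissible $m$]
Put $\eps_j=2^{-j}$. We will use the following form of dominated convergence three times.
\begin{quote}
$(*)$ If $a_j(n)\to0$ as $n\to\infty$ for each $j$, and $\sup_n|a_j(n)|\leq3\eps_j$ for all large $j$, then $\sum_ja_j(n)\to0$.
\end{quote}

\medskip\noindent\emph{Step 1: parameters.}
Choose continuous functions $\varphi_i:D^G\to[-1,1]$, $i\in\mathbb N$, each depending on finitely many coordinates, whose span is dense in $C(D^G)$. Choose finite sets $e\in E_1\subseteq E_2\subseteq\cdots$ with union $G$ such that $\varphi_i$ depends only on the coordinates in $E_i$.

Apply Lemma \ref{finite} to $E_j$, $j$ and $\eps_j$, obtaining $k_j$, $N_j$, $S_j$ and $(\lambda^j_g)_{g\in G}$. By enlarging the sets $S_j$ we may assume that they increase. Put
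\[
Q_j=S_{j+2}E_j,\qquad\Delta_j=|Q_j|,\qquad\gamma_j=\frac{\eps_j^2}{4\Delta_j^3}.
\]
Choose $P_j\in\mathbb N$, and then $t_j\in\mathbb N$ using Lemma \ref{powers}, so that
\begin{equation}\label{Pj}
\sigma_j:=\sum_{p\geq P_j}2jp\Delta_j\exp(-\gamma_jp)\leq\frac{\gamma_{j+1}}{6\Delta_{j+1}},\qquad P_j\max_gm_{t_j}(g)\leq\eps_j.
\end{equation}
Increase $N_j$ if necessary so that $N_j\geq t_j$.

Fix a function $|\cdot|:G\to[0,\infty)$ with finite balls such that $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$. For example, take the word length in which the $i$th element of $G$ and its inverse cost $i$. Let $d_j=\max_{q\in Q_j}|q|$. Choose radii $0=r_1<r_2<\cdots$ one after another, growing so fast that the gaps $L_j=r_j-r_{j-1}$ increase to infinity and
\begin{gather}
L_j\geq2d_j,\qquad\sum_sm_{k_j}(s)\min\{1,|s|/L_j\}\leq\eps_j\qquad(j\geq2),\label{gaps}\\
\Pb(|Z_n|>r_{j-1})\leq\eps_j\qquad(j\geq3,\ n\leq N_j).\label{far}
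\end{gather}

Let $\tilde w_j$ be the continuous function on $[0,\infty)$ which is $1$ at $r_j$, is $0$ at every other $r_i$, and is linear between consecutive radii. Put $w_j(g)=\tilde w_j(|g|)$. Then $\sum_jw_j=1$, and each $w_j$ has finite support. For $j\geq2$, $w_j(g)=0$ unless $|g|>r_{j-1}$, and
\[
|w_j(sg)-w_j(g)|\leq\min\{1,|s|/L_j\}.
\]
Finally, define the finitely supported probability measures
\[
\lambda_g=\sum_jw_j(g)\lambda^j_g.
\]

We claim that for every $a\in G$,
\begin{equation}\label{invariant}
\E\|\lambda_{aZ_n}-\lambda_{Z_n}\|\longrightarrow0.
\end{equation}
Indeed,
\[
\|\lambda_{ag}-\lambda_g\|\leq\sum_j|w_j(ag)-w_j(g)|+\sum_jw_j(g)\|\lambda^j_{ag}-\lambda^j_g\|.
\]
The first sum is at most $2$, and it tends to $0$ as $|g|\to\infty$ because $L_j\to\infty$. By Lemma \ref{powers}, its expectation at $g=Z_n$ tends to $0$. For the second sum apply $(*)$ to $a_j(n)=\E\big[w_j(Z_n)\|\lambda^j_{aZ_n}-\lambda^j_{Z_n}\|\big]$. Each $a_j(n)$ tends to $0$, since $w_j$ has finite support. If $j\geq3$ and $a\in E_j$, then $a_j(n)\leq\eps_j$ for $n\geq N_j$ by Lemma \ref{finite}, and $a_j(n)\leq2\eps_j$ for $n<N_j$ by \eqref{far}.

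\medskip\noindent\emph{Step 2: a random sequence.}
For $\ell\in G$ let $\omega_\ell=(\tau_\ell,y^\ell)$, where $\tau_\ell$ is exponential of mean $1$ and $y^\ell\in D^G$ has distribution $\nu_\ell$. All these variables are independent. We write $\Pb_\omega$ and $\E_\omega$ for probability and expectation with respect to them. Let $\ell(g)=L(\lambda_g)$ as in Lemma \ref{clocks}, and define a random $z\in D^G$ by
\[
z_g=y^{\ell(g)}_{g\ell(g)^{-1}}.
\]

Fix $i$, and write $\varphi=\varphi_i$ and
\[
c_i(g)=\E_\omega\,\varphi(R_gz),\quad u(\ell)=\int\varphi\,d\nu_\ell,\quad\psi(g,\ell)=\int\varphi(R_{g\ell^{-1}}y)\,d\nu_\ell(y).
\]
If $\ell(ag)=\ell(g)$ for all $a\in E_i$, then $R_gz$ and $R_{g\ell(g)^{-1}}y^{\ell(g)}$ agree on $E_i$. So Lemma \ref{clocks} gives
\begin{equation}\label{copy}
\Big|c_i(g)-\sum_\ell\lambda_g(\ell)\psi(g,\ell)\Big|\leq2\sum_{a\in E_i}\|\lambda_{ag}-\lambda_g\|.
\end{equation}

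\medskip\noindent\emph{Step 3: the statistics are right on average.}
We show that for every $g_0\in G$,
\begin{equation}\label{mean}
\E\,c_i(Z_ng_0)\longrightarrow\int\varphi_i\,d\nu_{g_0}.
\end{equation}
Choose $r$ with $m_r(g_0)>0$, and let $I$ be the indicator of the event $Z_r=g_0$. For $n\geq r$ put
\[
a_j(n)=\E\Big[I\,w_j(Z_n)\Big(\sum_\ell\lambda^j_{Z_n}(\ell)\psi(Z_n,\ell)-u(Z_n)\Big)\Big].
\]
Again $a_j(n)\to0$ for each $j$. Let $j\geq\max\{r,3\}$ and $k=k_j$. If $n<N_j$, then $|a_j(n)|\leq2\eps_j$ by \eqref{far}. If $n\geq N_j$, then Lemma \ref{finite} shows that $a_j(n)$ is within $\eps_j$ of
\[
\E\big[I\,w_j(Z_n)\big(\psi(Z_n,Z_{n-k})-u(Z_n)\big)\big].
\]
By \eqref{gaps}, this is within $2\eps_j$ of
\begin{equation}\label{zero}
\E\big[I\,w_j(Z_{n-k})\big(\psi(Z_n,Z_{n-k})-u(Z_n)\big)\big].
\end{equation}
Condition on $X_1,\dots,X_{n-k}$. This determines $I$, since $n-k\geq r$, and it determines $\ell=Z_{n-k}$. The conditional expectations of $\psi(Z_n,Z_{n-k})$ and $u(Z_n)$ are
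\[
\sum_sm_k(s)\int\varphi\circ R_s\,d\nu_\ell\qquad\text{and}\qquad\sum_sm_k(s)\int\varphi\,d\nu_{s\ell}.
\]
By the two parts of condition 2, both equal $u(\ell)$. So \eqref{zero} vanishes, and $|a_j(n)|\leq3\eps_j$.

By $(*)$, $\sum_ja_j(n)\to0$. Together with \eqref{copy} and \eqref{invariant}, this gives
\[
\E[I\,c_i(Z_n)]-\E[I\,u(Z_n)]\longrightarrow0.
\]
The first term is $m_r(g_0)\,\E\,c_i(Z_{n-r}g_0)$. The second is $m_r(g_0)u(g_0)$, by condition 2. This proves \eqref{mean}.

\medskip\noindent\emph{Step 4: choosing one outcome.}
Partition $G$ into the finite sets $A_j=\{g;r_j\leq|g|<r_{j+1}\}$, and put
\[
\xi^i_g=\varphi_i(R_gz)-c_i(g).
\]
Let $g\in A_j$ and $i\leq j$. For $a\in E_j$ we have $|ag|<r_{j+2}$ by \eqref{gaps}, so $\lambda_{ag}$ is supported in $S_{j+2}ag$. Thus $\xi^i_g$ depends only on the variables $\omega_\ell$ with $\ell\in Q_jg$. By \eqref{gaps} again,
\begin{equation}\label{disjoint}
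Q_jA_j\cap Q_{j'}A_{j'}=\varnothing\qquad\text{whenever }j'\geq j+2.
\end{equation}

For each $j$ list the support of $m_{t_j}$ as $s_1,s_2,\dots$ in order of non-increasing mass. If the support is finite, continue the list with other distinct elements of $G$. Let $M_{j,p}=\{s_1,\dots,s_p\}$. For $i\leq j$, $p\geq P_j$ and $x\in G$, consider the event
\[
\mathcal E(j,i,p,x):\qquad\Big|\sum_{s\in M_{j,p}}1_{A_j}(sx)\,\xi^i_{sx}\Big|>\eps_jp.
\]
We call $j$ its \emph{level}. Its variables are the $\omega_\ell$ with $\ell\in Q_j(M_{j,p}x\cap A_j)$, and there are at most $p\Delta_j$ of them. Changing one of them affects at most $\Delta_j$ terms of the sum, each by at most $2$. The sum has mean $0$, so
\[
\Pb_\omega(\mathcal E(j,i,p,x))\leq2\exp\Big(-\frac{\eps_j^2p}{2\Delta_j^3}\Big)=2\exp(-2\gamma_jp).
\]

Give this event the weight $2\exp(-\gamma_jp)$, which is at most $\sigma_j\leq\frac12$. For given $j$ and $p$, a variable belongs to at most $jp\Delta_j$ events. So the events of level $j$ containing a given variable have total weight at most $\sigma_j$. By \eqref{disjoint}, an event of level $j$ shares variables only with events of levels $j-1$, $j$ and $j+1$. As $\gamma_j/\Delta_j$ decreases with $j$, \eqref{Pj} shows that the neighbours of $\mathcal E(j,i,p,x)$ have total weight at most
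\[
p\Delta_j\cdot3\cdot\frac{\gamma_j}{6\Delta_j}=\frac{\gamma_jp}2.
\]
Since $1-t\geq\exp(-2t)$ on $[0,\frac12]$, the product in the local lemma is at least $\exp(-\gamma_jp)$. The local lemma therefore applies to any finitely many of these events.

The numbers $c_i(g)$ are constants, so avoiding an event is a closed condition on $z\in D^G$. By compactness, some $z\in D^G$ avoids all the events. From now on $z$ denotes this point, and $\xi^i_g$ is computed from it.

The measure $m_{t_j}$ is the convex combination of the uniform measures on the sets $M_{j,p}$, $p\geq1$, with coefficients $p\,(m_{t_j}(s_p)-m_{t_j}(s_{p+1}))$. The coefficients with $p<P_j$ add up to at most $P_j\max_gm_{t_j}(g)\leq\eps_j$. Since $|\xi^i_g|\leq2$, we obtain
\begin{equation}\label{rows}
\Big|\sum_sm_{t_j}(s)\,1_{A_j}(sx)\,\xi^i_{sx}\Big|\leq3\eps_j\qquad(i\leq j,\ x\in G).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
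Fix $i$ and $g_0$, and put $a_j(n)=\E\big[1_{A_j}(Z_ng_0)\,\xi^i_{Z_ng_0}\big]$. As $A_j$ is finite, $a_j(n)\to0$ for each $j$. Let $j\geq\max\{i,3\}$ be so large that $L_j>|g_0|$. If $n\geq t_j$, conditioning on $x=Z_{n-t_j}g_0$ and using \eqref{rows} gives $|a_j(n)|\leq3\eps_j$. If $n<t_j$, note that $Z_ng_0\in A_j$ forces $|Z_n|>r_{j-1}$, so $|a_j(n)|\leq2\eps_j$ by \eqref{far}.

By $(*)$, $\E\,\xi^i_{Z_ng_0}\to0$. With \eqref{mean} this gives
\[
\int\varphi_i\,d\mu^z_{n,g_0}=\E\,\varphi_i(R_{Z_ng_0}z)\longrightarrow\int\varphi_i\,d\nu_{g_0}.
\]
The $\varphi_i$ span a dense subspace, so $\mu^z_{n,g_0}\to\nu_{g_0}$ weakly.
\end{proof}

It remains to remove the assumption of aperiodicity.

\begin{proof}[Proof of $2\Rightarrow1$ in Theorem \ref{general}, for generating $m$]
Let $p=\gcd\{n\geq1;m_n(e)>0\}$. If $m_n(g)>0$ and $m_{n'}(g^{-1})>0$, then $p$ divides $n+n'$. So the residue $\chi(g)=n\bmod p$ depends only on $g$, and $\chi:G\to\mathbb Z/p\mathbb Z$ is a homomorphism. Its kernel $G_0$ is infinite, and $m_p$ is an admissible measure on $G_0$.

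Let $\Gamma$ be a set of coset representatives for $G_0$. The map $y\mapsto((y_{tg})_{t\in\Gamma})_{g\in G_0}$ identifies $D^G$ with $(D^\Gamma)^{G_0}$ and commutes with the shifts by $G_0$. The family $(\nu_g)_{g\in G_0}$ satisfies condition 2 for $m_p$. So the admissible case gives $z\in D^G$ with $\mu^z_{pn,g}\to\nu_g$ for all $g\in G_0$.

For arbitrary $g\in G$ choose $i\geq0$ with $i+\chi(g)\equiv0\pmod p$. Then $sg\in G_0$ whenever $m_i(s)>0$, and \eqref{two} gives
\[
\mu^z_{pn+i,g}=\sum_sm_i(s)\mu^z_{pn,sg}\longrightarrow\sum_sm_i(s)\nu_{sg}=\nu_g.
\]
By the other identity in \eqref{two} and the stationarity of $\nu_g$, also $\mu^z_{pn+i+i',g}\to\nu_g$ for $0\leq i'<p$. This covers all residues modulo $p$.
\end{proof}

\section{Characterizations of vdC sets along a random walk}\label{SecChar}

We now prove an expanded form of Theorem \ref{vdCintro}. The randomization in $1\Rightarrow3$ is due to Ruzsa \cite{Ru}, and is used in the same way in \cite{RM}. Let $\mathbb D$ be the closed unit disc.

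\begin{theorem}\label{char}
Let $m$ be admissible and $H\subseteq G\setminus\{e\}$. The following are equivalent.
\begin{enumerate}
\item $H$ is $m$-vdC.
\item If $(z_g)_{g\in G}$ is a sequence in $\mathbb D$ with $\sum_gm_n(g)z_{hg}\overline{z_g}\to0$ for all $h\in H$, then $\sum_gm_n(g)z_g\to0$.
\item The implication \eqref{eqvdC} holds for every $m$-stationary system and every $f\in L^\infty(\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$3\Rightarrow2$. Let $z$ satisfy the hypothesis of 2, and let $\nu$ be a weak limit point of $(\mu^z_{n,e})_n$ on $\mathbb D^G$. It is stationary by Proposition \ref{direct}. The function $f(y)=y_e$ satisfies $\int f(R_hy)\overline{f(y)}\,d\nu=0$ for $h\in H$, so $\int f\,d\nu=0$. As this holds for every limit point, $\sum_gm_n(g)z_g\to0$.

$2\Rightarrow1$. Apply 2 to $z_g=\exp(2\pi ilx_g)$ for each integer $l\neq0$, and use Weyl's criterion.

$1\Rightarrow3$. Suppose that \eqref{eqvdC} fails for a stationary system and a function $f$, which we may take to have values in $\mathbb D$. For $x\in X$, let $\pi_x$ be the product measure on $\mathbb T^G$ under which the coordinate $\theta_a$ has density
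\[
\theta\mapsto1+\operatorname{Re}\big(\exp(2\pi i\theta)\overline{f(T_ax)}\big).
\]
Then $(R_g)_*\pi_x=\pi_{T_gx}$, so $\pi=\int\pi_x\,d\nu(x)$ is stationary. Under $\pi_x$, the mean of $\exp(2\pi il\theta_a)$ is $\frac12f(T_ax)$ for $l=1$, and $0$ for $l\geq2$. As $e\notin H$, it follows that
\[
\int\exp\big(2\pi il(\theta_h-\theta_e)\big)\,d\pi=0\qquad(h\in H,\ l\geq1),
\]
whereas $\int\exp(2\pi i\theta_e)\,d\pi=\frac12\int f\,d\nu\neq0$. So under $\pi$ each $\theta_h-\theta_e$ with $h\in H$ is uniformly distributed, and $\theta_e$ is not.

Theorem \ref{general} gives $z\in\mathbb T^G$ with $\mu^z_{n,e}\to\pi$. Then $(z_{hg}-z_g)_g$ is $m$-u.d.\ for all $h\in H$, but $(z_g)_g$ is not.
\end{proof}

The next proposition supplies examples. In particular it shows that van der Corput's difference theorem, which is the case $H=G\setminus\{e\}$, holds along every admissible walk.

\begin{prop}\label{densityone}
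If $m$ is admissible and $H\subseteq G\setminus\{e\}$ has $d_m(H)=1$, then $H$ is $m$-vdC.
\end{prop}

\begin{proof}
In a stationary system, the operator $Pf=\sum_sm(s)f\circ T_s$ is a contraction of $L^2(\nu)$ which fixes the constants. If $f\in L^\infty(\nu)$ satisfies the hypothesis of \eqref{eqvdC}, then
\[
|\langle P^nf,f\rangle|\leq m_n(G\setminus H)\|f\|_\infty^2\longrightarrow0.
\]
By the mean ergodic theorem for contractions, the Ces\`aro limit of $\langle P^nf,f\rangle$ is $\|\Pi f\|_2^2$, where $\Pi$ is the orthogonal projection onto the $P$-invariant functions. Since $\|\Pi f\|_2\geq|\int f\,d\nu|$, we get $\int f\,d\nu=0$. Now apply Theorem \ref{char}.
\end{proof}

\section{Dependence of vdC sets on the random walk}\label{SecDep}

We use the following properties of the Poisson boundary of $(G,m)$; see \cite{KV}. It is an $m$-stationary system $(Y,\mathcal C,\beta,(T_g)_{g\in G})$. If $m$ is not Liouville, some $C_0\in\mathcal C$ has $0<\beta(C_0)<1$. Moreover, there is a random point $b\in Y$ with distribution $\beta$, determined by the path $(W_n)$, such that $\beta(T_{W_n}^{-1}C)\to1_C(b)$ almost surely for each $C\in\mathcal C$. Writing $gC$ for $T_gC$, we deduce that
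\begin{equation}\label{SAT}
\beta(C)<1\quad\Longrightarrow\quad\inf_{g\in G}\beta(gC)=0.
\end{equation}
Stationarity also gives $\beta(C)\geq m_n(g^{-1})\beta(gC)$ for all $n$. So for each finite $F\subseteq G$ there is a constant $K_F$ with
\begin{equation}\label{bounded}
\beta(FC)\leq K_F\,\beta(C)\qquad\text{for all }C\in\mathcal C.
\end{equation}

The measure $m'$ below has heavy tails, so that a single record step dominates the walk. This device also underlies \cite{FHTV}.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that $m$ is Liouville. In any stationary system, the bounded function $u(g)=\nu(T_g^{-1}B)$ satisfies $u(g)=\sum_sm(s)u(gs)$, so it is constant. Thus the stationary systems are exactly the measure preserving ones, and part 1 follows from Theorem \ref{char}.

Suppose now that $m$ is not Liouville. Let $E_1\subseteq E_2\subseteq\cdots$ be finite sets with union $G$. By \eqref{SAT} and \eqref{bounded}, there are translates $D_j$ of $C_0$ with $\beta(D_j)>0$ and $\beta(E_j^{-1}D_j)\leq2^{-j-1}$. Put
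\[
C=Y\setminus\bigcup_jE_j^{-1}D_j.
\]
Then $\beta(C)\geq\frac12$. Since $E_jC$ misses $D_j$, we have $\beta(FC)<1$ for every finite $F\subseteq G$.

Enumerate $G=\{a_1,a_2,\dots\}$, and choose $g_1,g_2,\dots\in G$ recursively as follows. Let $F_j$ be the finite set of products of at most $j^2$ elements of $\{a_i,g_i;i<j\}$, including the empty product $e$. Applying \eqref{SAT} to $F_jC$, and then \eqref{bounded}, choose $g_j$ with $\beta(F_jg_jF_jC)\leq2^{-j-2}$. Define
\[
H=\bigcup_jF_jg_jF_j,\qquad B=C\setminus HC.
\]
Then $\beta(B)\geq\frac14$, and $B\cap hB=\varnothing$ for all $h\in H$. In particular $e\notin H$. The function $1_B$ violates \eqref{eqvdC}, so $H$ is not $m$-vdC by Theorem \ref{char}.

We define $m'$ by describing one step of its walk. First draw an index $J\in\mathbb N$, which equals $j$ with probability $\frac1{j(j+1)}$. Then take the step $a_J$ with probability $1/J$, and the step $g_J$ otherwise. The measure $m'$ has full support, so it is admissible.

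Consider $n$ independent steps, and let $J^*$ be the largest of their indices. Since $J\geq j$ with probability $1/j$, we have $J^*\geq n^{3/4}$ with probability tending to $1$. The probability that two of the steps have the same index, and that this index is at least $n^{3/4}$, is at most
\[
n^2\sum_{j\geq n^{3/4}}j^{-4}=O(n^{-1/4}).
\]
So, with probability tending to $1$, we have $J^*\geq n^{3/4}$, exactly one step has index $J^*$, and that step is $g_{J^*}$. As $n\leq(J^*)^2$, the product of the $n$ steps then lies in $F_{J^*}g_{J^*}F_{J^*}$. Hence $d_{m'}(H)=1$, and $H$ is $m'$-vdC by Proposition \ref{densityone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CD}]
By Theorem \ref{dichotomy}, the family of $m$-vdC sets is the same for all admissible $m$ if and only if every admissible $m$ is Liouville. If $m$ is generating, then $\frac12(\delta_e+m)$ is admissible and has the same harmonic functions. So the condition says that every generating measure on $G$ is Liouville. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} proved that a countable group has this property if and only if it has no ICC quotient, and that a finitely generated group has it if and only if it is virtually nilpotent.
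\end{proof}

\end{document}
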